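# Gjöll: Execution-Free Quantum Circuit Search for Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Circuit Search (QCS) spends most of its budget on scoring candidates. Élivágar removed training from this step, but it still executes each promising candidate $32+512\,n_c$ times on a task with $n_c$ classes. Replacing the device by a simulator takes exponential time in the worst case. Existing polynomial-time predictors for general Clifford and Pauli-rotation circuits do not accept real-valued data.

We present Gjöll, a QCS framework that never runs a candidate. It gives each data gate a trainable offset and then uses an exact factorization of the circuit's Fourier power spectrum. One Clifford circuit determines which angles a frequency involves, and a second, independent Clifford circuit determines their signs. This yields a linear-time sampler that works at every width, depth and connectivity, and under correlated Pauli noise.

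We prove that Gjöll computes noise-aware, data-dependent scores with **zero circuit executions in polynomial classical time**. One batch of samples serves exponentially many data embeddings. For sufficiently wide or replicated classifiers, the selected circuit matches the best gradient-trained candidate up to a prescribed margin. All results are theoretical, and we report no experiments.

## 1 Introduction

A variational classifier must suit both its dataset and its device, and QCS automates the choice of such a circuit. Élivágar, by Anagolum et al. [1], ranks device-native candidates with two training-free predictors: Clifford noise resilience (CNR) and representational capacity (RepCap). It needs 271× fewer executions than QuantumNAS [2]. QuProFS [3] reports a further speedup of up to 2× with an ensemble of proxies. Three issues remain in these methods:

1. Scoring a candidate on data requires a quantum device or a general circuit simulator.
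2. Each new data embedding requires new executions.
3. The scores are linked to trained accuracy only by observed correlations.

Gjöll addresses each issue. **First**, it estimates the kernels behind its scores from two Clifford replicas of the candidate (issue 1). **Second**, these replicas do not depend on the data or the embedding, so their samples can be reused (issue 2). **Last**, it uses the samples to predict the outputs of the trained classifier (issue 3).

Our contributions are:

1. We factorize the Fourier power spectrum of every Clifford and Pauli-rotation circuit, and extend the result to Pauli noise (Theorems 1 and 2).
2. We estimate a quadratic RepCap, a noise-resilience score and the mean tangent kernel in polynomial time, uniformly over embeddings (Theorem 3). Without offsets, estimating RepCap is BQP-hard (Proposition 1).
3. We bound the validation error of the selected circuit against exhaustive training of all candidates, for wide or replicated classifiers (Theorem 4).
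4. For a single circuit of any size, we construct a random parameter setting whose expected noisy accuracy can be estimated classically (Theorem 5).

## 2 Background and Motivation

### 2.1 Variational circuits on noisy devices

A *skeleton* is a circuit of $g$ one- and two-qubit gates acting on $|0\rangle=|0^n\rangle$, with $n\le g$. Of these gates, $L$ are Pauli rotations with angles $\phi_1,\dots,\phi_L$, and the rest are Clifford gates. A set $M$ of $m$ qubits is measured. This covers, for example, the RX, RY, RZ, CZ gate set.

After the Clifford gates are moved to the end, a Pauli expectation value becomes

$$f(\phi)=\langle0|U_1^\dagger\cdots U_L^\dagger\,O\,U_L\cdots U_1|0\rangle,\qquad U_t=e^{-i\phi_tG_t/2},$$

where $G_t$ and $O$ are Hermitian Paulis. We set $[P,P']=1$ if two Paulis anticommute and $[P,P']=0$ otherwise.

Noise is a random pattern $e$ of Pauli errors inserted anywhere in the circuit, including before readout. Its law must not depend on the angles, but it may be correlated in space and time. This is the form of noise that randomized compiling is designed to produce [17]. The law is an input to the search, and our running times assume that it can be sampled in $O(g)$ time.

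Moving the errors to the end negates some angles and possibly the observable. Hence

$$f^e(\phi)=z\,f(\sigma\phi),\qquad z\in\{\pm1\},\quad\sigma\in\{\pm1\}^L,\tag{1}$$

where products of vectors are entrywise. One $O(g)$ pass computes $(z,\sigma)$ from $e$. The noisy output is $\tilde f=\mathbb E_ef^e$.

### 2.2 Representational capacity

Élivágar takes $d_c$ examples from each of $n_c$ classes and computes

$$\mathrm{RepCap}=1-\frac{\|R_C-R_{\rm ref}\|_F^2}{2n_cd_c^2}.\tag{2}$$

Here $R_{\rm ref}(i,j)$ indicates whether examples $i$ and $j$ share a label. The entry $R_C(i,j)$ is one minus the total variation distance between their outputs, averaged over random parameters and measurement bases.

### 2.3 Limitations of existing QCS works

| Method | Executions per candidate | Worst-case time without a device | Real-valued data |
|---|---|---|---|
| Élivágar [1] | $32+512\,n_c$, unless rejected early | exponential | yes |
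| QuProFS [3] | quadratic in the data subsample | exponential | yes |
| Clifford-sampling diagnostics [5–7] | 0 | polynomial | no |
| Clifford tangent kernel [8] | 0 | polynomial | no |
| Two-copy propagation [9] | 0 | exponential | yes |
| **Gjöll** | **0** | **polynomial** | **yes, with offsets** |

*Table 1: Cost of evaluating a candidate.*

Clifford sampling replaces random angles by multiples of $\pi/2$. A data-dependent score compares two runs whose angles differ by arbitrary real numbers. In general, that replacement makes only one of the two runs Clifford.

### 2.4 The necessity of a new search space

A standard reduction shows that Élivágar's own score cannot be computed efficiently on a classical computer, unless all quantum computations can.

**Proposition 1.** *For circuits whose data gates have no offsets, estimating RepCap to a sufficiently small constant additive error is BQP-hard.*

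*Proof.* Take a Clifford+T circuit that accepts with probability at most $0.1$ or at least $0.9$. Compute the AND of its output with a fair coin. Copy the result by a CNOT to a fresh qubit, which is the only measured qubit. Write the whole circuit in Clifford+T gates, route it with SWAPs, and replace every T gate by $\mathrm{RZ}(x)$. Any required trainable gates act on a spare qubit. Use two classes with one example each, $x=0$ and $x=\pi/4$.

The measured qubit is in a diagonal state, with probability $p(x)$ of outcome 1. The value $p(\pi/4)$ lies in $[0,0.05]$ or in $[0.45,0.5]$, according to the answer. The value $p(0)\in\{0,\frac12,1\}$ is computable by stabilizer simulation [13]. Thus $\lambda=|p(\pi/4)-p(0)|$ lies in one of two known intervals at distance $0.4$.

A measurement along the unit axis $\hat n$ has total variation distance $|\hat n_z|\lambda$. Therefore $\mathrm{RepCap}=1-(1-c\lambda)^2/2$, where $c=\mathbb E|\hat n_z|\in(0,1]$ is a constant. This is strictly increasing in $\lambda$, so the two cases are separated by a constant gap. ∎

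## 3 Overview of Gjöll

Gjöll has four steps:

1. **Generate** device-native skeletons with an offset on every data gate (Section 4).
2. **Sample** one batch of weighted frequencies for each skeleton (Section 5).
3. **Evaluate** noise resilience and data embeddings from that batch (Section 6).
4. **Select** a circuit by its scores, or by its predicted validation error (Sections 7 and 8).

## 4 Candidate circuit generation

Skeletons can come from Élivágar's noise-guided generator, run with Clifford and Pauli-rotation gates. Gjöll sets their angles to

$$\phi_t=\theta_t+a_t(x),$$

where every $\theta_t$ is trainable and the *embedding* $a$ is any map from inputs to $\mathbb R^L$. Such offsets are familiar from data re-uploading [18]. With $D$ features, Élivágar's embeddings have $a_t(x)\in\{0,x_1,\dots,x_D\}$, so there are at most $(D+1)^L$ of them per skeleton.

Offsets add no gates, depth or routing. Setting them to zero on the data gates recovers the original circuit, so the best attainable accuracy of a candidate cannot decrease.

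Let $\theta$ be uniform on $[0,2\pi)^L$. Let $\tilde\rho(\theta,x)$ be the noisy state of the measured qubits, and let $\tilde f_q$ be the noisy expectation of $Z_q$. We use the *state kernel* and the *mean tangent kernel*:

$$K(x,x')=\mathbb E_\theta\operatorname{Tr}[\tilde\rho(\theta,x)\tilde\rho(\theta,x')],$$

$$\Theta(x,x')=\frac1m\sum_{q\in M}\mathbb E_\theta\,\nabla\tilde f_q(\theta+a(x))\cdot\nabla\tilde f_q(\theta+a(x')).$$

Write $\tilde f(\phi)=\sum_\omega\tilde c_\omega e^{i\omega\cdot\phi}$, with $\omega\in\{0,\pm1\}^L$. Since $\tilde f$ is real, orthogonality gives

$$\mathbb E_\theta\,\tilde f(\theta+a(x))\,\tilde f(\theta+a(x'))=\sum_\omega|\tilde c_\omega|^2\cos(\omega\cdot\Delta),\qquad\Delta=a(x)-a(x').\tag{3}$$

For the inner product of the gradients, each term gains the factor $|\operatorname{supp}\omega|$.

> **Insight 1: Offsets separate the circuit from the data.** The skeleton and its noise fix a power spectrum. The data and the embedding only fix where its Fourier transform is evaluated.

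## 5 Noise-aware spectrum sampling

The sum in (3) has up to $3^L$ terms, and each coefficient can combine exponentially many interfering Pauli paths. We now show how to sample it.

### 5.1 Creating two Clifford replicas

For $b\in\mathbb F_2^L$, write $G^b=G_1^{b_1}\cdots G_L^{b_L}$. For a vector $\omega$, write $\omega^b=\prod_{t:b_t=1}\omega_t$.

**The path replica.** Start from the operator $O$ and visit $t=L,\dots,1$. Call $t$ *active* if $G_t$ anticommutes with the current operator. At an active step, toss a fair coin $b_t$ and multiply on the left by $G_t^{b_t}$. At an inactive step, set $b_t=0$. Up to phases, this propagates $O$ through a copy of the circuit with random angles in $\{0,\pi/2\}$. It is a random descent in the Pauli tree of [10], and it takes $O(g)$ time in the original gate list.

The active set $A(b)$ satisfies

$$\mathbf 1_{t\in A(b)}=[G_t,O]+\sum_{t'>t}b_{t'}[G_t,G_{t'}]\pmod2.\tag{4}$$

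A *path* is a vector $b$ with $\operatorname{supp}b\subseteq A(b)$, and it occurs with probability $2^{-|A(b)|}$. It is *accepted* if $G^bO$ is diagonal. Let $p_A$ be the probability of acceptance with active set $A$.

**The measurement replica.** Replace each rotation by a projective measurement of its generator. Equivalently, measure $G_1,\dots,G_L$ in order on $|0\rangle$. Call the outcome record $s\in\{\pm1\}^L$, and put

$$q_A(\omega)=\Pr[s_t=\omega_t\text{ for all }t\in A].$$

This is a stabilizer circuit. One reference run costs $O(gn^2)$ [13], after which Pauli-frame simulation draws each independent record in $O(g)$ time [14].

### 5.2 Computing the noiseless spectrum

Let $c_\omega$ denote the Fourier coefficients of $f$.

**Theorem 1 (factorization).** *Let $\omega$ have support $A$. Then*

$$|c_\omega|^2=p_A\,q_A(\omega).$$

*Moreover, every accepted path $b$ with active set $A$ satisfies*

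$$c_\omega=\omega^b\,\langle0|G^bO|0\rangle\,q_A(\omega).\tag{5}$$

*Proof.* Call $u\in\mathbb F_2^L$ a *check* if $G^u$ is diagonal and

$$\sum_{t'>t}u_{t'}[G_t,G_{t'}]=0\pmod 2\quad\text{for every }t.\tag{6}$$

Both conditions are linear in $u$. Let $\mathcal U_A$ be the space of checks supported in $A$, and set $\chi(u)=\langle0|G^u|0\rangle$. We show that this one space governs both replicas.

*Step 1: checks multiply without signs.* Let $u$ be a check and let $b$ be arbitrary. In $G^uG^b$, move $G_t^{b_t}$ leftward until it meets $G_t^{u_t}$, for $t=1,2,\dots$ in turn. It passes $\prod_{t'>t}G_{t'}^{u_{t'}}$, which commutes with it by (6). Hence

$$G^uG^b=G^{u+b}.\tag{7}$$

In particular $(G^u)^2=I$. So $\chi$ is a $\pm1$-valued character on the checks, and $\langle0|G^u=\chi(u)\langle0|$.

*Step 2: the law of the record.* Put $\Pi_t^\pm=(I\pm G_t)/2$. For any $u\in\mathbb F_2^L$,

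$$\mathbb E\,s^u=\langle0|\mathcal T_1\circ\cdots\circ\mathcal T_L(I)|0\rangle,\qquad\mathcal T_t(X)=\Pi_t^+X\Pi_t^++(-1)^{u_t}\Pi_t^-X\Pi_t^-.$$

The map $\mathcal T_t$ sends a Pauli $X$ to $G_t^{u_t}X$ if $X$ commutes with $G_t$, and to zero otherwise. Thus $\mathbb E\,s^u$ equals $\chi(u)$ on checks and vanishes elsewhere. Fourier inversion on $\{\pm1\}^A$ gives

$$q_A(\omega)=2^{-|A|}\sum_{u\in\mathcal U_A}\chi(u)\,\omega^u.\tag{8}$$

The summand is a character of $\mathcal U_A$. So $q_A(\omega)=2^{-|A|}|\mathcal U_A|$ if $\omega^u=\chi(u)$ throughout $\mathcal U_A$, and $q_A(\omega)=0$ otherwise.

*Step 3: the interfering paths.* Fix an accepted path $b$ with active set $A$. By (4), $A(b+u)=A$ exactly when (6) holds. The operator $G^{b+u}O$ is diagonal exactly when $G^u$ is. The vector $b+u$ is supported in $A$ exactly when $u$ is. The accepted paths with active set $A$ therefore form the coset $b+\mathcal U_A$, and

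$$p_A=2^{-|A|}|\mathcal U_A|.$$

*Step 4: summing the paths.* Conjugation by $U_t$ fixes a Pauli that commutes with $G_t$. For an anticommuting Pauli $X$,

$$U_t^\dagger XU_t=e^{i\phi_tG_t}X=\sum_{\omega_t=\pm1}e^{i\omega_t\phi_t}\,\frac{I+\omega_tG_t}{2}\,X.$$

Expanding every gate gives

$$c_\omega=2^{-|A|}\sum_{b'}\omega^{b'}\langle0|G^{b'}O|0\rangle,$$

where $b'$ ranges over the accepted paths with active set $A$. If there are none, then $c_\omega=p_A=0$. Otherwise substitute $b'=b+u$ and apply (7) and (8) to obtain (5).

Finally, $|\langle0|G^bO|0\rangle|=1$, and $q_A(\omega)\in\{0,p_A\}$ by Steps 2 and 3. Hence $|c_\omega|^2=q_A(\omega)^2=p_Aq_A(\omega)$. ∎

### 5.3 Accounting for noise

**Algorithm 1: Sample a weighted frequency**

1. Run the path replica to obtain $b$ and $A$. If the path is not accepted, return $w=0$ and $\Omega=0$.
2. Run the measurement replica independently to obtain $s$.
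3. Draw independent error patterns $e,e'$, and compute $(z,\sigma)$ and $(z',\sigma')$ as in (1).
4. Set $\Omega_t=\sigma_ts_t$ for $t\in A$, and $\Omega_t=0$ elsewhere.
5. Return $\Omega$ with weight $w=zz'(\sigma\sigma')^b$.

After the reference run, each sample costs $O(g)$ time. We allow $e$ and $e'$ to follow different laws, with noisy Fourier coefficients $\tilde c$ and $\tilde c'$ respectively.

**Theorem 2.** *Algorithm 1 has $|w|\le1$, and for every $\omega$,*

$$\mathbb E\,[\,w\,\mathbf 1_{\Omega=\omega}\,]=\tilde c_\omega\,\overline{\tilde c'_\omega}.$$

*Proof.* Let $A=\operatorname{supp}\omega$. By (1), $f^e$ has coefficients $c^e_\omega=z\,c_{\sigma\omega}$. If $p_A=0$, both sides vanish. Otherwise fix $e$, $e'$ and an accepted path $b$ with active set $A$. Step 3 above and the independence of the replicas give

$$\mathbb E[w\mathbf 1_{\Omega=\omega}\mid e,e']=zz'(\sigma\sigma')^b\;q_A(\sigma\omega)\;2^{-|A|}\sum_{u\in\mathcal U_A}(\sigma\sigma')^u.$$

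If $q_A(\sigma\omega)\ne0$, then $(\sigma\omega)^u=\chi(u)$ on $\mathcal U_A$, and so $(\sigma\sigma')^u=\chi(u)(\sigma'\omega)^u$. By (8), the right side equals

$$zz'(\sigma\sigma')^b\,q_A(\sigma\omega)\,q_A(\sigma'\omega).$$

The same expression is valid when $q_A(\sigma\omega)=0$. By (5), it equals $c^e_\omega\overline{c^{e'}_\omega}$. Averaging over the independent patterns $e$ and $e'$ completes the proof. ∎

As an example, take two RX gates with a $Z$ error of probability $p$ between them, and let $O=Z$. Then $\tilde f=(1-p)\cos(\phi_1+\phi_2)+p\cos(\phi_1-\phi_2)$. The record has $s_1=s_2$, and the accepted paths $00$ and $11$ each have probability $1/4$. The frequency $(1,-1)$ receives weight $\frac p2\left(\frac14-\frac{1-2p}4\right)=p^2/4$, which is its squared coefficient.

> **Insight 2: Interference is captured by a measurement record.** Pauli paths interfere exactly when they differ by a deterministic parity of the measurement replica. Sampling that replica accounts for all the interference.

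## 6 Circuit performance evaluation

### 6.1 Estimating the kernels

For $\Theta$, choose $q\in M$ uniformly and run Algorithm 1 on $Z_q$. By (3) and Theorem 2,

$$\Theta(x,x')=\mathbb E\,[\,w\,|A|\cos(\Omega\cdot\Delta)\,].$$

Let $\ell\le L$ bound the number of rotations in the backward light cone of any measured qubit. Then $|A|\le\ell$.

For $K$, we use $\operatorname{Tr}\rho\rho'=2^{-m}\sum_P\operatorname{Tr}(P\rho)\operatorname{Tr}(P\rho')$, where $P$ ranges over the $4^m$ Paulis on $M$. Choosing $P$ uniformly would give weights as large as $2^m$. Instead, we first toss a coin $\alpha_t$ for each of the $L$ steps, to be used if that step is active.

With Paulis written as binary vectors, step $t$ of the path replica is then the map

$$X\mapsto X+\alpha_t[X,G_t]\,G_t.$$

This map is linear and preserves commutation. The Paulis on $M$ that are accepted therefore form a subspace $V$. They commute pairwise because their endpoints are diagonal, so $|V|\le2^m$. Propagating $2m$ generators and applying Gaussian elimination finds $V$ in $O(m^2g)$ time.

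Now choose $P$ uniformly from $V$, and complete Algorithm 1 with these coins. The factor $|V|$ below cancels the probability of choosing $P$, so

$$K(x,x')=\mathbb E\,[\,2^{-m}|V|\,w\cos(\Omega\cdot\Delta)\,].$$

This estimator lies in $[-1,1]$ even when every qubit is measured. In the noiseless case with $m=n$, it estimates the angle-averaged fidelity kernel.

### 6.2 Scoring every embedding

We define $\mathrm{RepCap}_2$ by (2), with the similarity

$$R_C(i,j)=1-\tfrac12\mathbb E_\theta\|\tilde\rho(\theta,x_i)-\tilde\rho(\theta,x_j)\|_F^2=1-K(x_i,x_i)+K(x_i,x_j).$$

The second equality holds because $K(x,x)$ does not depend on $x$. The similarity lies in $[0,1]$. Changing the distance does not by itself make the problem easy: without offsets, the proof of Proposition 1 applies with $\lambda^2$ in place of $c\lambda$.

In place of CNR we use

$$\mathrm{NR}=1-\tfrac12\mathbb E_\theta\|\tilde\rho-\rho\|_F^2,$$

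where $\rho$ is the noiseless state. Expanding the square gives three overlaps at $\Delta=0$. Each is estimated like $K$, with neither, one or both error patterns left empty. Noise scores of this kind were already classically accessible [7].

**Theorem 3.** *Take $N$ skeletons, a finite family $\mathcal E$ of embeddings, and $d\ge2$ inputs. For each skeleton, draw*

$$S=\left\lceil2\xi^{-2}\ln\frac{4N|\mathcal E|d^2}{\delta}\right\rceil$$

*samples for each estimator. With probability at least $1-\delta$, simultaneously for all skeletons and embeddings:*

- *every entry of $K$ is estimated within $\xi$, and every entry of $\Theta$ within $\ell\xi$;*
- *$\mathrm{NR}$ is estimated within $2\xi$, and $\mathrm{RepCap}_2$ within $2n_c\xi$.*

*Sampling takes $O(gn^2+Sm^2g)$ time per skeleton. Given the vectors $a(x_i)$, evaluating an embedding takes $O(S(dL+d^2))$ arithmetic operations.*

*Proof.* Divide the tangent estimator by $\ell$, so that all estimators lie in $[-1,1]$. They are unbiased, and by Hoeffding's inequality each sample mean errs by more than $\xi$ with probability at most $2e^{-S\xi^2/2}$. Two symmetric kernels and two further overlaps give at most $d^2+d+2\le2d^2$ means per candidate. A union bound proves the kernel estimates and the bound for NR.

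Clip the estimated similarities to $[0,1]$. Each errs by at most $2\xi$, so each of the $n_c^2d_c^2$ squares in (2) errs by at most $4\xi$. The error in $\mathrm{RepCap}_2$ is therefore at most $2n_c\xi$.

The sampling time was derived above. To evaluate an embedding, each sample needs $d$ inner products $\Omega\cdot a(x_i)$ and $d^2$ cosines. ∎

For all of Élivágar's embeddings together, $S=O(\xi^{-2}(L\log(D+1)+\log(Nd/\delta)))$.

> **Insight 3: One batch covers the whole embedding space.** The guarantee is uniform, so greedy or evolutionary search can reuse the same samples for any number of adaptive steps.

## 7 Analytical Setup

### 7.1 Training methodology

We use labels $y=\pm1$. The $d$ inputs consist of $d_0$ training points and a validation set. A classifier runs its circuit with $Q$ independently initialized parameter vectors, so $Q=1$ is an ordinary single circuit. With $W=Qm$ and fixed, independent, uniform signs $\zeta_{rq}$, define

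$$F(\theta,x)=\frac1{\sqrt W}\sum_{r=1}^Q\sum_{q\in M}\zeta_{rq}\,\tilde f_q(\theta^r+a(x)).$$

The initial angles $\theta_0$ are uniform. After $k$ steps, the output is $h_k(x)=F(\theta_k,x)-F(\theta_0,x)$. All angles are trained by gradient descent on $\frac1{2d_0}\sum_i(h(x_i)-y_i)^2$, using exact noisy expectation values. The step size is $\eta\le1/\ell$, and there are $\tau/\eta$ steps.

Let $\kappa\le m$ bound the number of measured qubits whose light cones contain any one rotation, and put $B=\ell\kappa$.

### 7.2 Figure of merit and selection rule

Let $\mathrm{err}_\mu(C)$ be the fraction of validation points on which the trained candidate $C$ has $y\,h(x)\le\mu$. Thus $\mathrm{err}_0$ is its classification error, with ties counted as errors.

Gjöll predicts the trained outputs by running the recursion

$$h_{k+1}(x)=h_k(x)-\frac\eta{d_0}\sum_{i=1}^{d_0}\Theta_k(x,x_i)\,(h_k(x_i)-y_i),\qquad h_0=0,\tag{9}$$

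with every $\Theta_k$ equal to the sampled estimate of $\Theta$. Call the result $\hat h$. Given a tolerance $\varepsilon$, Gjöll selects the candidate with the fewest validation points satisfying $y\,\hat h(x)\le\varepsilon$.

## 8 Results

### 8.1 Accuracy of the selected circuit

**Theorem 4.** *Let $0<\varepsilon\le1$ and $\gamma=\varepsilon/(4\tau(1+\ell\tau))$. Draw the samples of Theorem 3 with $\xi=\gamma/\ell$. Take any list of $J$ candidates from that theorem, possibly chosen using the samples. Suppose that each has light-cone parameters at most $\ell,\kappa$, and that*

$$W\ge32\,\gamma^{-2}\left(B^4\tau^2+B^3\Lambda\right),\qquad\Lambda=\ln(2Jd^2/\delta).\tag{10}$$

*With probability at least $1-2\delta$, every listed candidate has $|\hat h(x)-h(x)|\le\varepsilon$ on all $d$ inputs after training. On that event, the selected circuit $\hat C$ satisfies*

$$\mathrm{err}_0(\hat C)\le\min_C\mathrm{err}_{2\varepsilon}(C).$$

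*Proof.* We follow the lazy-training method [22–25] and give the estimates in full. Let $\|\cdot\|$ be the root-mean-square norm on the training set, and let $r_k=h_k-y$.

*Step 1: stability.* Let $\bar h_k$ solve (9) with the exact kernel $\Theta$. Suppose that $h_k$ solves (9) with $|\Theta_j-\Theta|\le\gamma$ entrywise for all $j<k$, where $k\le\tau/\eta$. We claim that

$$\|r_k\|\le2,\qquad|h_k(x)-\bar h_k(x)|\le\varepsilon/2.\tag{11}$$

On the training set, $\Theta$ is positive semidefinite with entries bounded by $\ell$. Hence $I-\eta\Theta/d_0$ is a contraction, and $\|r_{j+1}\|\le(1+\eta\gamma)\|r_j\|$. Since $\|r_0\|=1$ and $\gamma\tau\le1/4$, we get $\|r_j\|\le2$ for all $j\le k$.

The difference $v_j=h_j-\bar h_j$ therefore obeys

$$v_{j+1}(x)=v_j(x)-\frac\eta{d_0}\sum_i\Theta(x,x_i)v_j(x_i)+\iota_j(x),\qquad|\iota_j(x)|\le2\eta\gamma.$$

The contraction gives $\|v_j\|\le2\gamma\tau$. At any input, one step then changes $v_j(x)$ by at most $2\eta\gamma(1+\ell\tau)$. Summing over the steps proves (11).

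*Step 2: the initial kernel.* By the parameter-shift identity, all first and second partial derivatives of $\tilde f_q$ are bounded by 1. By (1), noise does not enlarge the set of angles on which an output depends. Put

$$H(\theta,\theta')=\nabla F(\theta,x)\cdot\nabla F(\theta',x').$$

This is a sum over triples that consist of an angle and two outputs whose light cones contain it. Each term is bounded by $1/W$. Each of the $W$ outputs occurs in at most $B$ triples in either position. Averaging over the signs removes the terms with different outputs, so $\mathbb EH(\theta_0,\theta_0)=\Theta(x,x')$.

Changing one sign changes $H(\theta_0,\theta_0)$ by at most $4B/W$. Changing an angle that lies in $\kappa_t$ light cones changes it by at most $4B\kappa_t/W$. Since $\sum_t\kappa_t^2\le\kappa W\ell=WB$, the squares of these bounds sum to at most $32B^3/W$. McDiarmid's inequality and a union bound give, with probability at least $1-\delta$,

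$$|H(\theta_0,\theta_0)-\Theta(x,x')|\le4\sqrt{B^3\Lambda/W}$$

for all listed candidates and all pairs of inputs.

*Step 3: the kernel during training.* Gradient descent satisfies (9) exactly, with

$$\Theta_k=\int_0^1H\big(\theta_k+\nu(\theta_{k+1}-\theta_k),\,\theta_k\big)\,d\nu.$$

Suppose that $\|r_j\|\le2$ for all $j\le k$. Every partial derivative of $F$ is bounded by $\kappa/\sqrt W$. Up to step $k+1$, each angle has therefore moved by at most $2\kappa\tau/\sqrt W$.

Each first derivative of an output has then changed by at most $2B\tau/\sqrt W$. There are at most $WB$ triples, so $H$ has changed by at most $4B^2\tau/\sqrt W$. With Step 2 and (10),

$$|\Theta_k-\Theta|\le\frac{4\big(B^2\tau+\sqrt{B^3\Lambda}\big)}{\sqrt W}\le\gamma.$$

Step 1 now gives $\|r_{k+1}\|\le2$. By induction, the kernel bound holds throughout training.

*Step 4: selection.* By Theorem 3, the sampled kernel is also within $\gamma$ of $\Theta$, except with probability $\delta$. Applying (11) twice shows that $h$ and $\hat h$ are each within $\varepsilon/2$ of $\bar h$.

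A point with $yh\le0$ has $y\hat h\le\varepsilon$, and a point with $y\hat h\le\varepsilon$ has $yh\le2\varepsilon$. The circuit $\hat C$ minimizes the number of points with $y\hat h\le\varepsilon$, which proves the claim. ∎

Condition (10) holds for **every** skeleton once the number of copies $Q$ is polynomially large. It also holds for a single circuit when $\ell,\kappa\le m^{1/11}$ and $m$ is large, with $\tau,\varepsilon,\delta$ fixed and $J,d$ polynomial in $m$. Light cones of that size are too large for polynomial-time state-vector simulation.

### 8.2 Certified accuracy for a single circuit

The factorization also gives a guarantee with no width condition. Measure one qubit, and fix an accepted path $b$ with active set $A$. The operator $i^{|b|}G^bO$ is a diagonal Hermitian Pauli, so $\beta=i^{|b|}\langle0|G^bO|0\rangle$ is a computable sign.

For $\psi\in\mathbb R^L$, define

$$\Gamma_b(\psi)=\mathbb E_{i,e,s}\left[\,y_i\,z\,\sigma^b\cos\big(\Omega\cdot(\psi+a(x_i))\big)\right],$$

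where $i$ is a uniform training example and $\Omega$ is as in Algorithm 1. The integrand lies in $[-1,1]$ and costs $O(g)$ per sample, so $\psi$ can be tuned classically.

**Theorem 5.** *Draw $v$ uniformly from $\{0,1\}^L$, and set $\theta=\psi+\frac\pi2b+\pi v$. Classify by multiplying one $\pm1$ measurement outcome by $\beta(-1)^{\sum_{t\in A}v_t}$. The expected training accuracy under the noise model is exactly $(1+\Gamma_b(\psi))/2$. In particular, some fixed parameter vector and output sign achieve at least this accuracy.*

*Proof.* Shifting the angles by $\pi v$ multiplies the frequency $\omega$ by $(-1)^{\sum_{t\in\operatorname{supp}\omega}v_t}$. The signed average over $v$ therefore keeps exactly the frequencies with support $A$. For these frequencies, $e^{i\omega\cdot\pi b/2}=i^{|b|}\omega^b$. Equations (1) and (5) then give

$$c^e_\omega\,e^{i\omega\cdot\pi b/2}=\beta\,z\,\sigma^b\,q_A(\sigma\omega).$$

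Multiply by $\beta e^{i\omega\cdot(\psi+a(x))}$, sum over $\omega$, and average over $e$. The mean prediction on $x$ is

$$\mathbb E_{e,s}\big[z\sigma^be^{i\Omega\cdot(\psi+a(x))}\big].$$

This number is real, so the exponential can be replaced by a cosine. A $\pm1$ prediction with mean $\mu$ equals $y$ with probability $(1+y\mu)/2$. Averaging over the examples completes the proof. ∎

## 9 Performance Analysis

### 9.1 Search cost

On a ten-class task, Élivágar's stated settings require 5,152 executions for each candidate that passes its noise filter. Given the noise model, Gjöll requires none. In both frameworks, the selected circuit is trained afterwards.

For one Pauli observable, Gjöll estimates a tangent-kernel entry to error $\varepsilon$ in $O(gn^2+gL^2\varepsilon^{-2}\log(1/\delta))$ time, with noise and real-valued data. The bound in [8], for noiseless circuits with Clifford-encoded data, is $O(L^4n^2\varepsilon^{-2}\log(1/\delta))$.

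### 9.2 Compatibility with Clifford encodings

The method also compares two different skeletons on the same $L$ angles, with coefficients $c$ and $c'$. For a given $A$, the conditions on an accepted path are affine in $b$. Gaussian elimination, (5) and (8) therefore compute any coefficient in polynomial time.

Choose one of the two skeletons by a fair coin and run the noiseless sampler. Give an accepted frequency the weight

$$\frac{2c_\omega\overline{c'_\omega}}{|c_\omega|^2+|c'_\omega|^2}.$$

This weight has modulus at most 1. The frequency occurs with probability $(|c_\omega|^2+|c'_\omega|^2)/2$, so its expected weight is $c_\omega\overline{c'_\omega}$. The tangent kernel thus remains estimable in polynomial time when real-valued embeddings are combined with the input-dependent Clifford gates of [8].

### 9.3 Scope of the guarantees

- We prove lower search cost and guarantees on accuracy. We do not claim higher measured accuracy on the benchmarks of [1] or [3].
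- Gjöll adds one parameter per data gate, and $\mathrm{RepCap}_2$ uses a different distance from RepCap. The empirical correlations in [1] do not automatically carry over.
- The guarantees hold under the supplied Pauli noise model. Running CNR on hardware can reveal effects that this model omits.
- Errors are additive, as they are for estimates from measurement shots. Exponentially small kernels are not resolved.
- Condition (10) does not cover small single circuits. Where it does hold, the classical predictor reproduces the trained outputs, so it offers no route to quantum advantage. Theorems 1–3 and 5 do not need it.

## 10 Related works

### 10.1 QCS for classification

The device-aware generator, the form of RepCap and the use of Clifford replicas in QCS come from Élivágar [1]. It uses replicas to assess noise, whereas Gjöll also uses them to assess performance on data. QuProFS [3] combines several proxies and identifies a theory linking them to generalization as an open need. Situ et al. [4] survey recent methods.

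### 10.2 Classical circuit diagnostics

Clifford sampling estimates trainability, landscape fluctuation and noise sensitivity [5–7]. Two results are closest to ours. Melchor Hernandez et al. [8] compute the mean tangent kernel efficiently for Clifford-encoded data. Campbell et al. [9] treat real-valued data without requiring offsets, at exponential worst-case cost. Gjöll reaches polynomial time for real-valued data with offsets, and includes noise.

### 10.3 Fourier and stabilizer methods

The Pauli tree and the efficient computation of individual Fourier coefficients are known [10, 11]. Wiedmann et al. [12] use such expansions to rank architectures. The deterministic parities in Step 2 of Theorem 1 are the detectors, or outcome code, of a stabilizer circuit [14, 15]. Our contribution is to identify them with the differences between interfering paths, and to derive the factorization and its noisy form.

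When all generators commute, the measurement replica plays the role of the random sample in Van den Nest's estimator [16]. Estimating a kernel from sampled frequencies is the random Fourier feature method [19], applied to quantum models in [20, 21]. Algorithm 1 supplies a sampler for the circuit's own spectrum.

### 10.4 Training and initialization

Tangent kernels and lazy training are due to [22, 23], with quantum versions in [24, 25]. Combining them with a classical kernel estimator to predict training is the idea of [8]. Theorem 4 extends that idea to noisy circuits with real-valued embeddings and turns it into a selection rule. CAFQA [26] initializes circuits at Clifford points, while Theorem 5 allows arbitrary real displacements from randomized Clifford points.

## 11 Conclusion

The power spectrum of a Clifford and Pauli-rotation circuit factors into a random Pauli path and an independent measurement record. With an offset on each data gate, this makes noise-aware, data-dependent candidate evaluation a polynomial-time classical task at every circuit size. Gjöll uses it to remove circuit executions from the search, to share samples across embeddings, and to give guarantees on accuracy. Predicting the trained accuracy of a single narrow circuit, beyond the lower bound of Theorem 5, remains open.
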